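\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{On the discrepancy bounds for Weyl products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aistleitner, Larcher, Pillichshammer, Saad Eddin and Tichy found matching upper and lower bounds for the largest value of $\prod_{k=1}^N 2\sin(\pi x_k)$ over all point sets of star-discrepancy at most $d$. We give a short proof of their theorem, in a sharper form which holds for every $N$ and every real $d\in[1/(2N),1/2]$. The upper bound comes from the trapezoidal rule and the lower bound from the midpoint rule, both applied to the same concave function.
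\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sect_1}

Let $\omega=(x_1,\dots,x_N)$ be a set of points in $[0,1]$, with repetitions allowed. Its \emph{Weyl product} and its \emph{star-discrepancy} are
$$
P_N(\omega)=\prod_{k=1}^N 2\sin(\pi x_k)
\qquad\text{and}\qquad
D_N^*(\omega)=\sup_{a\in[0,1]}\left|\frac{A_N(a)}{N}-a\right|,
$$
where $A_N(a)$ counts the indices $k$ with $x_k<a$. In view of Euler's integral
\begin{equation}\label{euler}
\int_0^1\log\sin(\pi x)\rd x=-\log 2,
\end{equation}
evenly distributed points should give a product far below the trivial bound $2^N$. To measure this effect one studies, for $1/(2N)\le d\le 1$, the quantity
$$
P_N^{(d)}=\sup\left\{P_N(\omega):\ D_N^*(\omega)\le d\right\}.
$$

Estimates of such products by the discrepancy go back to Hlawka's work \cite{H} on the interpolation of analytic functions. The much studied special case $x_k=\{k\alpha\}$ is surveyed in \cite{GKN}. Hlawka's estimates were improved by Aistleitner, Larcher, Pillichshammer, Saad Eddin and Tichy, whose main result \cite[Theorem~2]{ALPST} bounds $P_N^{(d)}$ from both sides as $d\to0$.\footnote{Statement numbers and comments on proofs refer to the arXiv version of \cite{ALPST} from September 2016.} The purpose of this note is to give a simpler proof of that result. We obtain it from the following explicit inequalities.

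\begin{theorem}\label{th_main}
For every $N\in\mathbb{N}$ and every real $d$ with $1/(2N)\le d\le 1/2$,
$$
\left(\frac{\e}{\pi d}\right)^{2Nd-1}\le P_N^{(d)}\le \e\left(\frac{\e}{\sin(\pi d)}\right)^{2Nd-1}.
$$
\end{theorem}

For example, when $d=1/(2N)$ the only admissible points are $x_k=(2k-1)/(2N)$. Their product is $2$, and the two bounds are $1$ and $\e$. The points $x_k=k/(N+1)$ have star-discrepancy $1/(N+1)$ and product $N+1$, while the upper bound is asymptotic to $(\e^2/\pi)N$.

The theorem of Aistleitner et al.\ follows, with explicit constants.

\begin{corollary}[{cf.\ \cite[Theorem~2]{ALPST}}]\label{co_a}
Suppose that the real numbers $d_N\in[1/(2N),1]$ tend to $0$ as $N\to\infty$.
\begin{itemize}
\item[a)] Given $\ve>0$, put $c(\ve)=\pi/\log(1+\pi\ve/\e)$. There is an $N(\ve)$ such that
$$
P_N^{(d_N)}\le \frac{c(\ve)}{N}\left(\left(\frac{\e}{\pi}+\ve\right)\frac1{d_N}\right)^{2Nd_N}
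\qquad\text{for } N>N(\ve).
$$
\item[b)] Whenever $d_N\le1/2$, and so for all large $N$,
$$
P_N^{(d_N)}\ge \frac{\pi}{2\e}\,\frac1N\left(\frac{\e}{\pi}\,\frac1{d_N}\right)^{2Nd_N}.
$$
\end{itemize}
\end{corollary}

In \cite{ALPST}, part b) has the constant $2\pi^2/\e^6=0.048\ldots$ in place of $\pi/(2\e)=0.577\ldots$. The other general estimate of that paper, proved there by a separate argument with the Koksma--Hlawka inequality, also follows from Theorem~\ref{th_main}.

\begin{corollary}[{cf.\ \cite[Theorem~1]{ALPST}}]\label{co_b}
If $D=D_N^*(\omega)\le1/4$, then $P_N(\omega)\le D^{-2ND}$. In particular, this bound holds for all sufficiently long initial segments of a uniformly distributed sequence.
\end{corollary}

Let us compare our argument with the one in \cite{ALPST}, which is the only earlier proof of the two-sided estimate known to us. There the extremal set is found by pushing the points towards $1/2$, and we take over this idea. Its product is then reduced to a shorter one by the identity $\prod_{k=1}^{N-1}2\sin(\pi k/N)=N$. The shorter product is estimated through integrals and Taylor expansions, and a case distinction on the size of $Nd$ finishes the proof. This is carried out for even $N$ and integral $Nd$. The general case does not follow by rounding, since for bounded $Nd$ rounding can change the bounds by a power of $N$.

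Our simplification is to continue $\log\sin(\pi x)$ by zero to the right of $x=1/2$. The resulting function is both monotone and concave. Monotonicity shows that $\log P_N^{(d)}$ is exactly the error of an equidistant quadrature rule on a half-line, and concavity bounds this error from both sides. The points that pile up at $1/2$ never have to be counted, so the parity of $N$ and the integrality of $Nd$ play no role. The product identity, the Taylor expansions and the case distinction are not needed either. The use of concavity is modelled on the familiar elementary estimate of $\log n!$ by chords and tangents.

Theorem~\ref{th_main} is proved in Section~\ref{sect_2}, and the two corollaries in Section~\ref{sect_3}.

\section{Proof of Theorem \ref{th_main}}\label{sect_2}

Apart from calculus we use only Niederreiter's description of the star-discrepancy (\cite{N}; see \cite[Chapter~2, Theorem~1.4]{KN}): points $0<x_1\le\dots\le x_N<1$ satisfy $D_N^*(\omega)\le d$ if and only if
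\begin{equation}\label{nied}
x_k\in I_k:=\left[\frac kN-d,\ \frac{k-1}{N}+d\right]\qquad\text{for } k=1,\dots,N.
\end{equation}
(The condition is necessary because $A_N(x_k)\le k-1$ and $A_N(a)\ge k$ for $a>x_k$. It is sufficient because $A_N(a)=k$ for $x_k<a\le x_{k+1}$, where $x_0=0$ and $x_{N+1}=1$.)

For $x>0$ define
$$
h(x)=\log\sin\bigl(\pi\min(x,\tfrac12)\bigr).
$$
The derivative $h'(x)=\pi\cot(\pi\min(x,\frac12))$ is nonnegative and nonincreasing, so $h$ is nondecreasing and concave. Since $h$ vanishes on $[\frac12,\infty)$, we have $\log\sin(\pi x)=h(x)+h(1-x)$ for $0<x<1$.

\begin{lemma}\label{lem}
With $y_k=d+(k-1)/N$ we have
$$
\log P_N^{(d)}=2\sum_{k=1}^\infty h(y_k)-2N\int_0^\infty h(x)\rd x.
$$
\end{lemma}

\begin{proof}
A point at $0$ or $1$ makes the product vanish, so let $0<x_1\le\dots\le x_N<1$. Condition \eqref{nied} says that $x_k\le y_k$ and $1-x_k\le y_{N+1-k}$. It therefore implies
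$$
\log P_N(\omega)=N\log2+\sum_{k=1}^N\bigl(h(x_k)+h(1-x_k)\bigr)\le N\log 2+2\sum_{k=1}^N h(y_k).
$$
To attain equality, let $x_k$ be the point of $I_k$ nearest to $\frac12$; the interval is nonempty as $d\ge1/(2N)$. These points lie in $(0,1)$ and are nondecreasing in $k$. Either $x_k=y_k$ or $\frac12\le x_k<y_k$, so $h(x_k)=h(y_k)$. Symmetrically, $h(1-x_k)=h(y_{N+1-k})$. Finally, $h(y_k)=0$ for $k>N$, and $\log2=-2\int_0^\infty h(x)\rd x$ by \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The graph of $h$ lies above its chords and below its tangents. Hence (these are the Hermite--Hadamard inequalities)
$$
h(y_k)+h(y_{k+1})\le 2N\int_{y_k}^{y_{k+1}}h(x)\rd x
\quad\text{and}\quad
h(y_k)\ge N\int_{y_k-\frac1{2N}}^{y_k+\frac1{2N}}h(x)\rd x.
$$
Put $\delta=d-1/(2N)\ge0$. Summing over $k\ge1$ and applying Lemma~\ref{lem}, we get
\begin{equation}\label{two}
-2N\int_0^\delta h(x)\rd x\ \le\ \log P_N^{(d)}\ \le\ h(d)-2N\int_0^d h(x)\rd x.
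\end{equation}
For $0<x\le d$ we have $(x/d)\sin(\pi d)\le\sin(\pi x)\le\pi x$. Taking logarithms, integrating, and using $\delta\le d$ gives
\begin{equation}\label{int}
\int_0^d h(x)\rd x\ge d\,\bigl(h(d)-1\bigr),
\qquad
\int_0^\delta h(x)\rd x\le \delta\,\bigl(\log(\pi d)-1\bigr).
\end{equation}
Since $2N\delta=2Nd-1$, inserting \eqref{int} into \eqref{two} yields
$$
(2Nd-1)\bigl(1-\log(\pi d)\bigr)\le\log P_N^{(d)}\le 1+(2Nd-1)\bigl(1-\log\sin(\pi d)\bigr),
$$
which is the assertion.
\end{proof}

\begin{remark}
The two bounds in \eqref{two} differ by $h(d)$ minus the mean of $h$ over $[\delta,d]$. This mean is at least the mean over $[0,d]$, so by \eqref{int} the difference is at most $1$. Thus \eqref{two} determines $P_N^{(d)}$ up to a factor $\e$, uniformly for $1/(2N)\le d\le 1/2$.
\end{remark}

\section{Proofs of Corollaries \ref{co_a} and \ref{co_b}}\label{sect_3}

We use Theorem~\ref{th_main} in the equivalent form
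\begin{equation}\label{form}
\frac{\pi d}{\e}\left(\frac{\e}{\pi d}\right)^{2Nd}\le P_N^{(d)}\le\sin(\pi d)\left(\frac{\e}{\sin(\pi d)}\right)^{2Nd}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{co_a}]
Write $d=d_N$. Part b) follows from \eqref{form} and $d\ge1/(2N)$. For part a), let $q=\sqrt{1+\pi\ve/\e}>1$. Since $d_N\to0$, for all large $N$ we have $d\le1/2$ and $\pi d/q\le\sin(\pi d)\le\pi d$. Moreover $2Nd\log q\le q^{2Nd}$, because $t\le\e^t$. Hence \eqref{form} gives
$$
P_N^{(d)}\le\pi d\left(\frac{q\,\e}{\pi d}\right)^{2Nd}\le\frac{\pi}{2N\log q}\left(\frac{q^2\e}{\pi d}\right)^{2Nd}.
$$
Here $q^2\e/\pi=\e/\pi+\ve$ and $\pi/(2\log q)=c(\ve)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co_b}]
For $D\le1/4$ the concavity of the sine gives $\sin(\pi D)\ge2\sqrt2\,D\ge\e D$. Now apply the upper bound in \eqref{form} with $d=D$.
\end{proof}

\end{document}
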